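\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newcommand\bC{{\mathbb C}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frm{{\mathfrak m}}
\newcommand\frp{{\mathfrak p}}
\newcommand\frq{{\mathfrak q}}
\newcommand\fru{{\mathfrak u}}
\newcommand\frsl{{\mathfrak{sl}}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Unitary quaternionic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quaternionic representations of Gross and Wallach are unitary, with arbitrary lowest $K$-type, for the simply connected quaternionic groups of types $B$, $D$, $E$, $F$ and $G$. This gives all irreducible unitary representations of these groups that have no vector fixed by the distinguished $SU(2)$.
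\end{abstract}

\maketitle

\section{Introduction}

Few large families in the unitary dual of a real reductive group are known in closed form. The best known is that of the unitary highest weight modules, classified by Enright, Howe and Wallach \cite{EHW83} and by Jakobsen \cite{J83}. Gross and Wallach \cite{GW94,GW96} developed the counterpart of highest weight modules for quaternionic real forms. Here $K=SU(2)\times M$. To an irreducible representation $W_\mu$ of $M$ and an integer $k\geq2$ one attaches an irreducible $(\frg,K)$-module $\sigma(\mu,k)$, whose $K$-types begin with $\Sym^{k-2}\bC^2\otimes W_\mu$. For large $k$ it is a discrete series. The analogue of the question answered in \cite{EHW83,J83} is the following:

\begin{problem}\label{prob}
For which $(\mu,k)$ is $\sigma(\mu,k)$ unitary?
\end{problem}

The scalar family $\mu=0$ is the subject of \cite{GW96}; see also \cite{EPWW85}. For $\mu\neq0$, unitary examples come from cohomological induction \cite{V84} and from restricting small representations to dual pairs \cite{L00,L03}. The whole unitary dual is known for the linear group of type $G_2$ \cite{V94}, and for the quaternionic groups $Sp(n,1)$ and $U(n,2)$ of types $C$ and $A$ \cite{BS81,WZ24}. The FPP theorem \cite{DMB24} and the algorithm of \cite{ALTV20} reduce the problem for any one linear group to a finite computation. We know of no earlier classification for general $\mu$ in the remaining types.

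In this paper we solve Problem \ref{prob} for all of them, nonlinear covers included. Let $G$ be simply connected. The diagram of $\frg$ consists of the diagram of $M$ and one noncompact node $\gamma_0$. Write $\mu=\sum\mu_i\omega_i$, where the fundamental weights $\omega_i$ of $M$ carry Bourbaki's numbering of the nodes of $\frg$. Delete the nodes with $\mu_i\neq0$, and let $Q$ be the connected component of $\gamma_0$ in what remains. Write $\frp=\bC^2\otimes V$, where $V$ has dimension $2d$ and highest weight $\varpi$. Long roots have squared length $2$. For $\mu\neq 0$, let $h$ be the dual Coxeter number of $Q$ and put
\begin{equation}\label{eq-k0}
k_0=2d+2+2(\mu,\varpi)-2h.
\end{equation}

\begin{theorem}\label{thm-exc}
Let $G$ be of type $F_4,E_6,E_7,E_8$, and put $f=1,2,4,8$ respectively. Then $\sigma(\mu,k)$ is unitary exactly in the following cases.
\begin{itemize}
\item[(a)] $\mu=0$: $k=f+2$, $k=2f+2$ or $k\geq3f+3$.
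\item[(b)] $\mu=\omega_4$ in $F_4$, $\mu=\omega_1$ or $\omega_6$ in $E_6$, $\mu=\omega_7$ in $E_7$: $k=2f+3$ or $k\geq3f+4$.
\item[(c)] $\mu=\omega_3+m\omega_4$ in $F_4$: $k\geq10$ if $m=0$, and $k\geq m+11$ if $m\geq1$.
\item[(d)] Any other $\mu$ with $Q$ of type $A$: $k\geq k_0$.
\item[(e)] Any other $\mu$ with $Q$ not of type $A$: $k=k_0$ or $k\geq k_0+f+2$.
\end{itemize}
In type $G_2$, with $W_\mu=\Sym^m\bC^2$, the module is unitary for all $k\geq2$ if $m\leq1$, and exactly for $k\geq m+2$ if $m\geq2$.
\end{theorem}

For $\mathfrak{so}(n,4)$ we have $M=SU(2)\times Spin(n)$. Write $\mu=(a;\nu)$, with $\nu$ in the usual coordinates. After an outer automorphism, all $\nu_i\geq0$. Put $s=\nu_1$, and let $r$ be the number of coordinates equal to $s$.

\begin{theorem}\label{thm-orth}
For $\mathfrak{so}(n,4)$, $n\geq3$, and $k\geq 2$, the module $\sigma(\mu,k)$ is unitary exactly in the following cases.
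\begin{center}
\begin{tabular}{|l|l|}
\hline
$\mu$ & $k$\\ \hline\hline
$s=0$, $a=0$ & $k\geq n-2$\\ \hline
$s=0$, $a=1$ & $k\geq n$; also $k=3$ if $n\leq6$\\ \hline
$s=0$, $a\geq2$ & $k\geq n+a$; also $k=a+2$ if $n\leq2a+4$\\ \hline
$s=\frac12$, $a=0$ & $k\geq n-1$\\ \hline
$s=\frac12$, $a\geq1$ & $k\geq n+a+1$\\ \hline
$s\geq1$, $a=0$, $r=1$ & $k\geq 2(n+s-2)$\\ \hline
$s\geq1$, $a=0$, $r\geq2$ & $k\geq 2(n+s-r)$; also $k=2(n+s-r-1)$\\ \hline
$s\geq1$, $a\geq1$ & $k\geq a+2(n+s-r)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Together with Proposition \ref{prop-unique} below, this gives:

\begin{corollary}
The irreducible unitary representations of $G$ with no nonzero vector fixed by the factor $SU(2)$ of $K$ are exactly the $\sigma(\mu,k)$ with $k\geq3$ listed in Theorems \ref{thm-exc} and \ref{thm-orth}.
\end{corollary}

The plan of the proof comes from the work of Dong and Wong \cite{DW24} on the FPP conjecture for complex groups. They attach a Levi subgroup to the lowest $K$-type and detect non-unitarity on bottom layer $K$-types of low level. They then treat separately a short list of basic $K$-types, for which the required weights are not dominant. (Basic cases go back to Knapp and Speh \cite{KS83}.) For us the Levi subgroup is $Q$, and the required $K$-types have level one or two. To prove unitarity we adapt the use of Casimir inequalities and PRV components in \cite{P80,EHW83}, by means of a step operator in the sense of Mickelsson \cite{M73}. The scalar cases, which are not new, are reproved along the way.

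\section{Preliminaries}

From now on $\frg$ is of type $B$ (rank at least $3$), $D$ (rank at least $4$), $E$, $F$ or $G$.

\subsection{Quaternionic groups}
Let $\beta$ be the highest root and $(E,H,F)$ the corresponding $\frsl_2$-triple. The eigenspaces of $\mathrm{ad}\,H$ give a grading $\frg=\bigoplus_{|i|\leq2}\frg(i)$, with $\frg(2)=\bC E$ and $\frg(0)=\bC H\oplus\frm$. The quaternionic real form has
$$\frk=\frsl_2\oplus\frm,\qquad \frp=\frg(-1)\oplus\frg(1),\qquad V=\frg(1).$$
The long root $\gamma_0=\beta/2-\varpi$ is the only simple root not orthogonal to $\beta$. The roots in $V$ add up to $d\beta$, so $\rho=\rho_M+(d+1)\beta/2$. Consequently $\|\varpi\|^2=3/2$ and $(\rho_M,\varpi)=(d-1)/2$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $M$ & $V$ & $d$ & $\gamma_0$\\ \hline\hline
$\mathfrak{so}(n,4)$ & $SU(2)\times Spin(n)$ & $\bC^2\otimes\bC^n$ & $n$ & $\alpha_2$\\ \hline
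$G_2$ & $SU(2)$ & $\Sym^3\bC^2$ & $2$ & $\alpha_2$\\ \hline
$F_4$ & $Sp(3)$ & $\wedge^3_0\bC^6$ & $7$ & $\alpha_1$\\ \hline
$E_6$ & $SU(6)$ & $\wedge^3\bC^6$ & $10$ & $\alpha_2$\\ \hline
$E_7$ & $Spin(12)$ & half-spin & $16$ & $\alpha_1$\\ \hline
$E_8$ & $E_7$ & $\bC^{56}$ & $28$ & $\alpha_8$\\ \hline
\end{tabular}
\end{center}

We call $(\xi,j)$ a {\bf generator} if it is the weight and degree of a member of a fixed generating set for the algebra of $M$-highest weight vectors in $S(V)$. The following lists are known.

\smallskip
\noindent\underline{Types $F_4$, $E_6$, $E_7$, $E_8$.} Here $d=3f+4$. Let $\delta$ be the highest root of $M$, so that $(\rho_M,\delta)=2f+1$, and let $\alpha_*$ be the node adjacent to $\gamma_0$. By \cite{Br83}, the generators are
\begin{equation}\label{eq-gen}
(\varpi,1),\quad(\delta,2),\quad(\varpi,3),\quad(0,4),\quad(2\varpi-\alpha_*,4).
\end{equation}
The copy of $W_\varpi$ in degree three is spanned by the partial derivatives of the quartic invariant.

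\smallskip
\noindent\underline{Type $G_2$.} The covariants of a binary cubic give $(3,1)$, $(2,2)$, $(3,3)$, $(0,4)$.

\smallskip
\noindent\underline{Type $\mathfrak{so}(n,4)$.} By the theory of harmonics \cite{KV78}, the $Spin(n)$-highest weight vectors are generated by the three inner products, two linear forms, and a $2\times2$ minor (two minors if $n=4$). Under $SU(2)$ these are a binary quadratic form, a binary linear form, and invariants. Taking joint covariants gives the generators listed in Section \ref{sec-orth}.

\smallskip
In every case all $M$-types in $S(V)$ are self-dual.

\subsection{Quaternionic modules}
Fix $k\geq2$. Let $A(\mu,k)$ be cohomologically induced, in degree one, from the parabolic subalgebra $\frg(0)+\frg(1)+\frg(2)$ and the $\frg(0)$-module of highest weight $\mu+(k-2-2d)\beta/2$. By \cite{GW96} and \cite[Chapters V, VI]{KV95}, it has finite length and infinitesimal character
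$$\Lambda=\mu+\rho_M+(k-d-1)\beta/2,$$
and
\begin{equation}\label{eq-Ktypes}
A(\mu,k)|_K=\bigoplus_{j\geq0}\Sym^{k-2+j}\bC^2\otimes\big(S^j(V)\otimes W_\mu\big).
\end{equation}
We denote the $K$-type $\Sym^{k-2+j}\bC^2\otimes W_\tau$ by $(\tau,j)$ and call $j$ its {\bf level}. By the Speh--Vogan bottom layer theorem \cite[Theorem 6.34]{KV95}, $A(\mu,k)$ has an invariant Hermitian form that is definite on $(\mu,0)$. So the unique irreducible subquotient $\sigma(\mu,k)$ containing $(\mu,0)$ is Hermitian. We take its form to be positive on $(\mu,0)$.

For a $(\frg,K)$-module $X$, let $X^m$ be the space of vectors killed by $E$ and of $H$-weight $m$. Each $x\in V$ maps $X^m$ to $X^{m+1}$. These operators commute on $\bigoplus X^m$, because $[V,V]\subset\bC E$. Put $x^-=[F,x]$ and
$$b(x)v=x^-v-\frac{1}{m+1}Fxv\qquad(v\in X^m).$$
Since $Ex^-v=xv$ and $EFxv=(m+1)xv$, the operator $b(x)$ maps $X^m$ to $X^{m-1}$. Substituting the definition and using $yF=Fy-y^-$, one finds that on $X^m$
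\begin{equation}\label{eq-step}
b(x)y+\frac1{m+1}\,b(y)x=y\,b(x)+[x^-,y]\qquad(x,y\in V).
\end{equation}

\begin{lemma}\label{lem-gen}
Let $W\subset X^{m_0}$ be an $M$-submodule killed by every $b(x)$. Suppose that $m_0\geq1$ or that $W=X^0$. Then $U(\frg)W=U(\frsl_2)S(V)W$.
\end{lemma}

\begin{proof}
It suffices to show that $b(x)S^j(V)W\subset S^{j-1}(V)W$. We use induction on $j$. Let $v\in S^{j-1}(V)W$ have weight $m$. The right side of \eqref{eq-step} sends $v$ into $S^{j-1}(V)W$, by induction and because $[x^-,y]\in\frg(0)$. If $m\geq1$, then \eqref{eq-step} and the same equation with $x,y$ exchanged can be solved for $b(x)yv$. If $m=0$, then $b(x)yv\in X^0=W$.
\end{proof}

\begin{proposition}\label{prop-unique}
Let $X$ be an irreducible $(\frg,K)$-module, and let $m_0$ be minimal with $X^{m_0}\neq0$. If $m_0\geq1$ and $W_\mu\subset X^{m_0}$, then $X\cong\sigma(\mu,m_0+2)$.
\end{proposition}

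\begin{proof}
Apply Lemma \ref{lem-gen} to a diagonal copy of $W_\mu$ in $X\oplus\sigma(\mu,m_0+2)$. The submodule $Y$ that it generates has $Y^{m_0}=W_\mu$, so $Y$ is proper. It projects onto both irreducible summands, and is therefore the graph of an isomorphism.
\end{proof}

Lemma \ref{lem-gen} also shows that $\bigoplus_m\sigma(\mu,k)^m$ is a quotient of the $S(V)$-module $S(V)\otimes W_\mu$, for every $k\geq2$.

\subsection{A unitarity criterion}
Put $t=k-d+1$ and $C(\tau)=\|\tau+\rho_M\|^2-\|\rho_M\|^2$, and define
\begin{equation}\label{eq-e}
e(\tau,j)=C(\tau)-C(\mu)+j(t-2)+\tfrac12j^2.
\end{equation}

\begin{lemma}\label{lem-cas}
Let $X$ be a Hermitian subquotient of $A(\mu,k)$. Let $v,v'\in X^m$ be of $M$-type $\tau$, where $m=k-2+j$. For an orthonormal basis $\{x_i\}$ of $V$,
$$\sum_i\langle b(x_i)v,b(x_i)v'\rangle=\frac{m}{2(m+1)}\,e(\tau,j)\,\langle v,v'\rangle .$$
\end{lemma}

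\begin{proof}
For the roots $\gamma$ of $V$, choose root vectors with $(X_\gamma,X_{-\gamma})=1$ such that $-X_{-\gamma}$ is the adjoint of $X_\gamma$. Then $\sum[X_\gamma,X_{-\gamma}]=dH$. So the Casimir element of $\frg$ acts on $v$ by
$$C(\tau)+\tfrac12m^2+(1-d)m+2\sum X_\gamma X_{-\gamma}.$$
It also acts by the scalar
$$\|\Lambda\|^2-\|\rho\|^2=C(\mu)+\tfrac12(k-2)^2+(1-d)(k-2)-2d.$$
Writing $e=e(\tau,j)$, we get $\sum X_\gamma X_{-\gamma}v=-(e/2+d)v$. The map $x\mapsto x^-$ is an isometry from $\frg(1)$ onto $\frg(-1)$, so
$$\sum\langle x_i^-v,x_i^-v'\rangle=\big(\tfrac e2+d\big)\langle v,v'\rangle,\qquad \sum\langle x_iv,x_iv'\rangle=\big(\tfrac e2+d(m+1)\big)\langle v,v'\rangle .$$
The decomposition $x^-v=b(x)v+Fxv/(m+1)$ is orthogonal, and $\langle Fxv,Fxv'\rangle=(m+1)\langle xv,xv'\rangle$. Subtracting $1/(m+1)$ times the second identity from the first gives the lemma.
\end{proof}

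\begin{proposition}\label{prop-crit}
Write $\sigma=\sigma(\mu,k)$, and let $j\geq1$.
\begin{itemize}
\item[(a)] Suppose $e\geq0$ on the $K$-types of $\sigma$ of level less than $j$. Then on each $K$-type $(\tau,j)$ of $\sigma$ we have $e(\tau,j)\neq0$, and the form is definite with the sign of $e(\tau,j)$. In particular, $\sigma$ is unitary if and only if $e\geq0$ on all its $K$-types.
\item[(b)] Let $(\tau,j)$ be a $K$-type of $A(\mu,k)$ with $e(\tau,j)<0$. Suppose that $W_\tau$ does not occur in $S^{j-i}(V)\otimes W_{\tau'}$ for any $K$-type $(\tau',i)$ of $A(\mu,k)$ with $1\leq i<j$ and $e(\tau',i)=0$. Then $\sigma$ is not unitary.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By induction, the form is positive definite on the levels below $j$. Let $m=k-2+j\geq1$. If $v\in\sigma^m$ is killed by every $b(x)$, then $v$ is orthogonal to $V\sigma^{m-1}=\sigma^m$, so $v=0$. Hence the left side in Lemma \ref{lem-cas} is a positive definite form on $\sigma^m$, and (a) follows.

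(b) Every other composition factor of $A(\mu,k)$ begins at some level $i\geq1$. By Proposition \ref{prop-unique} it is some $\sigma(\tau',k+i)$, and so is Hermitian. The $b(x)$ kill its lowest level, so $e(\tau',i)=0$ by Lemma \ref{lem-cas}. Its $K$-types of level $j$ lie in $S^{j-i}(V)\otimes W_{\tau'}$. Therefore $(\tau,j)$ occurs in $\sigma$, and (a) applies.
\end{proof}

The hypothesis on $W_\tau$ in (b) is empty if $j=1$, or if $e>0$ on the levels $1,\dots,j-1$ of $A(\mu,k)$.

\subsection{Bottom layer $K$-types}
We identify $Q$ with the root subsystem it spans. Let $w_Q$ be the longest element of the Weyl group generated by its compact nodes. It fixes $\mu$. For $\mu=0$ it is the longest element of $W(M)$.

Let $W_\xi\subset S^j(V)$. We say that $(\mu-w_Q\xi,j)$ is {\bf bottom layer} if $\mu-w_Q\xi$ is dominant for $M$. This weight is always dominant for the compact nodes of $Q$. So, as in \cite{DW24}, the condition concerns only the nodes outside the Levi subgroup.

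\begin{lemma}\label{lem-prv}
Let $w\in W(M)$ and $\chi=\mu+w\rho_M$, and put
$$\eps(\xi,j)=\|\xi\|^2-2(\chi,\xi)+j(t-2)+\tfrac12j^2 .$$
\begin{itemize}
\item[(a)] Let $W_\xi\subset S^j(V)$ and $W_\tau\subset W_\mu\otimes W_\xi$. If $(\xi,j)$ is the sum of the generators $(\xi_i,j_i)$, then
$$e(\tau,j)\geq\|\chi\|^2-\|\mu+\rho_M\|^2+\sum_i\eps(\xi_i,j_i).$$
\item[(b)] For $w=w_Q$ we have $\|\chi\|=\|\mu+\rho_M\|$. If $(\mu-w_Q\xi,j)$ is bottom layer, then it occurs in $A(\mu,k)$ and $e(\mu-w_Q\xi,j)=\eps(\xi,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{\mu-\xi\}$ be the dominant conjugate of $\mu-\xi$, and recall that $W_\xi$ is self-dual. By \cite{PRV67}, $W_{\{\mu-\xi\}}$ occurs in $W_\mu\otimes W_\xi$ and has the least Casimir eigenvalue there. Hence
$$\|\tau+\rho_M\|\geq\|\{\mu-\xi\}+\rho_M\|\geq\|\mu-\xi+w\rho_M\|=\|\chi-\xi\|.$$
Dominant weights have nonnegative inner products, so $\eps(\xi,j)\geq\sum\eps(\xi_i,j_i)$. This proves (a). In (b), $\mu-w_Q\xi=\{\mu-\xi\}$ and $\mu-w_Q\xi+\rho_M=w_Q(\chi-\xi)$.
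\end{proof}

Unless we say otherwise, $\eps$ is formed with $w=w_Q$. Then $\sigma(\mu,k)$ is unitary whenever $\eps\geq0$ on all generators.

Suppose $\mu\neq0$. Then $\beta\notin Q$, so $\gamma_0$ has coefficient one in the highest root $\gamma_Q$ of $Q$. Thus $Q$ is of Hermitian type and $\gamma_Q=w_Q\gamma_0=\beta/2-w_Q\varpi$. From $(\rho,\gamma_Q)=h-1$ we get
\begin{equation}\label{eq-level1}
2(\rho_M,w_Q\varpi)=d+3-2h,\qquad \eps(\varpi,1)=t-2(\chi,\varpi)=k-k_0 .
\end{equation}
Let $\rho_Q$ be the half sum of the positive roots of $Q$, and $\rho_n$ that of the noncompact ones. Then $\rho_n$ is orthogonal to the compact nodes of $Q$, and $(2\rho_n,\gamma_0)=(\rho_Q,\gamma_0+\gamma_Q)=h$.

\begin{proposition}\label{prop-end}
Let $\mu\neq0$ and $k=k_0\geq3$. Let $\Lambda_z$ be the orthogonal projection of $\Lambda$ to $Q^\perp$. For each simple root $\alpha\notin Q$,
\begin{equation}\label{eq-fair}
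\langle\Lambda_z,\alpha^\vee\rangle=\langle\mu,\alpha^\vee\rangle+1+\langle2\rho_n-\rho_Q,\alpha^\vee\rangle .
\end{equation}
If these numbers are all nonnegative, then $\sigma(\mu,k_0)$ is unitary.
\end{proposition}

\begin{proof}
Let $\frq$ be the standard parabolic subalgebra with Levi root system $Q$ and nilradical $\fru$. Put
$$\lambda=\mu+(k-2)\beta/2-2\rho(\fru\cap\frp)=\mu+(k-2-2d)\beta/2+2\rho_n .$$
This weight is orthogonal to the compact nodes of $Q$. By \eqref{eq-k0} it is also orthogonal to $\gamma_0$. Since $\Lambda=\lambda-2\rho_n+\rho$, we have $\Lambda_z=\lambda+\rho-\rho_Q$, which gives \eqref{eq-fair}.

The hypothesis says that $\lambda$ is weakly fair. So $A_\frq(\lambda)$ is unitary and the induction vanishes in the other degrees \cite[Theorem 7.1]{V84}. It contains the bottom layer $K$-type $(\mu,0)$. Let $\kappa$ be the highest weight of any of its $K$-types, and let $\rho_c$ be the half sum of the positive compact roots. By the Blattner formula \cite[Chapter V]{KV95}, there is $u\in W(K)$ such that $u(\kappa+\rho_c)-\rho_c$ equals $\mu+(k-2)\beta/2$ plus a sum of roots of $V$. Pairing with $\beta^\vee$ gives $\langle\kappa,\beta^\vee\rangle\geq k-2\geq1$. By Proposition \ref{prop-unique}, an irreducible summand containing $(\mu,0)$ is $\sigma(\mu,k)$.
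\end{proof}

\subsection{General strategy}
The proof has three steps.
\begin{enumerate}
\item[(I)] We list the {\bf basic} weights $\mu$, for which the bottom layer $K$-types of level at most two do not suffice.
\item[(II)] For the other weights, these $K$-types give all the non-unitarity. Lemma \ref{lem-prv} gives a half-line of unitary parameters, and Proposition \ref{prop-end} supplies the isolated point.
\item[(III)] We treat the basic weights directly with Proposition \ref{prop-crit}.
\end{enumerate}
The orthogonal groups have additional isolated points, and we take them last.

\section{Basic $K$-types}

In this section $G$ is exceptional.

\begin{definition}
A weight $\mu$ is {\bf basic} if $\mu=0$ or $\mu$ is one of the following:
\begin{itemize}
\item Type $G_2$: $m=1$ or $2$.
\item Type $F_4$: $\omega_4$, or $\omega_3+m\omega_4$ with $m\geq0$.
\item Type $E_6$: $\omega_1$ or $\omega_6$.
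\item Type $E_7$: $\omega_7$.
\end{itemize}
\end{definition}

\begin{example}
In type $E_8$ only $\mu=0$ is basic. For $\mu=\omega_1,\dots,\omega_7$, the system $Q$ has type $D_7,A_7,A_6,A_4,A_3,A_2,A_1$, and $k_0=36,45,48,54,55,56,57$. So Theorem \ref{thm-exc} says that $\sigma(\omega_1,k)$ is unitary exactly for $k=36$ and $k\geq46$, and $\sigma(\omega_2,k)$ exactly for $k\geq45$.
\end{example}

For the rest of this section $G$ is not of type $G_2$. Put $t_1=2(\chi,\varpi)$ and $t_2=(\chi,\delta)$. The values of $\eps$ on the generators \eqref{eq-gen} are, in order,
\begin{equation}\label{eq-five}
t-t_1,\qquad 2(t-t_2),\qquad 3t-t_1,\qquad 4t,\qquad 4(t+1)-2t_1+2(\chi,\alpha_*).
\end{equation}

\begin{lemma}\label{lem-half}
Let $\mu\neq0$.
\begin{itemize}
\item[(a)] If $t\geq\max(t_1,t_2)$, then $\sigma(\mu,k)$ is unitary.
\item[(b)] If $Q$ is of type $A$, then $t_2\leq t_1$. Otherwise $t_2=t_1+f+2$.
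\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $W_\mu\subset W_\mu\otimes W_\delta$, Lemma \ref{lem-prv}(a) gives $2(t-1)=e(\mu,2)\geq2(t-t_2)$. So $t_2\geq1$, and hence $t\geq 1$. We have $(\chi,\alpha_*)=-1$ if $\alpha_*\in Q$, and $(\chi,\alpha_*)>0$ otherwise. So all five numbers in \eqref{eq-five} are nonnegative.

(b) Put $\zeta=2\varpi-\delta$, so that $t_1-t_2=(\mu,\zeta)+(\rho_M,w_Q\zeta)$. The weight $\zeta$ is a positive combination of the nodes
$$\{2,3\},\quad\{3,4,5\},\quad\{2,3,4,5\},\quad\{2,\dots,7\}$$
in types $F_4,E_6,E_7,E_8$ respectively. Also $(\rho_M,\zeta)=d-1-(2f+1)=f+2$. If $Q$ is not of type $A$, it contains all these nodes. Then $(\mu,\zeta)=0$ and $(\rho_M,w_Q\zeta)=-(f+2)$.

Now let $Q$ be of type $A_l$, so $h=l+1$. We have $(\mu,\zeta)\geq0$, and by \eqref{eq-level1}
$$(\rho_M,w_Q\zeta)=3f+5-2l-(\rho_M,w_Q\delta)\geq f+4-2l .$$
This is nonnegative for $l\leq f/2+2$. The remaining cases are $l=4$ in $E_6$, $l=5,6$ in $E_7$, and $l=7$ in $E_8$. There the compact part $A_{l-1}$ of $Q$ contains a node not orthogonal to $\delta$. So $\delta-w_Q\delta$ involves all of its $l-1$ nodes, and the bound improves to $f+3-l\geq0$.
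\end{proof}

If $\mu\neq0$ and $Q$ is not of type $A$, there are six possibilities. The last row of the table gives $\langle2\rho_n-\rho_Q,\alpha^\vee\rangle$ for any node $\alpha\notin Q$ adjacent to $Q$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\frg$ & $F_4$ & $E_6$ & $E_7$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$Q$ & $B_3$ & $D_5$ & $E_6$ & $D_4$ & $D_5$ & $D_7$\\ \hline
$\mu$ & $m\omega_4$ & $m\omega_1$ or $m\omega_6$ & $m\omega_7$ & $m\omega_1+m'\omega_6$ & $m\omega_6+m''\omega_7$ & $m\omega_1$\\ \hline
$k_0$ & $m+6$ & $m+6$ & $m+10$ & $m+m'+10$ & $2m+m''+18$ & $2m+34$\\ \hline
pairing & $-1/2$ & $-1$ & $0$ & $0$ & $1$ & $9/2$\\ \hline
\end{tabular}
\end{center}
Here $m,m'\geq1$ and $m''\geq0$. The pairing vanishes at nodes not adjacent to $Q$. So \eqref{eq-fair} is always positive, and
\begin{equation}\label{eq-iso}
\sigma(\mu,k_0)\text{ is unitary in all six cases.}
\end{equation}

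We can now carry out step (II).

\begin{theorem}\label{thm-nonbasic}
Parts (d) and (e) of Theorem \ref{thm-exc} hold.
\end{theorem}

\begin{proof}
Let $\mu$ be non-basic. We first check that $(\mu-w_Q\varpi,1)$ is bottom layer. For a node $\alpha\notin Q$, we have $\langle-w_Q\varpi,\alpha^\vee\rangle=\langle\gamma_Q,\alpha^\vee\rangle$. This is zero unless $\alpha$ is adjacent to $Q$, in which case $\langle\mu,\alpha^\vee\rangle\geq1$. It is at least $-1$ for long $\alpha$. For short $\alpha$, in type $F_4$, it is at least $-2$; but then $\langle\mu,\alpha^\vee\rangle\geq2$, as $\mu$ is not basic. So the weight is dominant.

By \eqref{eq-level1} and Proposition \ref{prop-crit}(b), $\sigma(\mu,k)$ is not unitary for $k<k_0$. The condition $k\geq k_0$ is the same as $t\geq t_1$. So Lemma \ref{lem-half} proves (d).

Now let $Q$ not be of type $A$. Lemma \ref{lem-half} and \eqref{eq-iso} give the unitarity asserted in (e). We claim that $(\mu-w_Q\delta,2)$ is bottom layer. In the first three columns of the table, only one node $\alpha$ lies outside $Q$, and $\langle\mu,\alpha^\vee\rangle\geq2\geq\langle w_Q\delta,\alpha^\vee\rangle$. In the last three, $w_Q\delta=\delta$, and $\delta$ is $\omega_1+\omega_6$, $\omega_6$, $\omega_1$ respectively. So the claim holds. For $k_0<k<k_0+f+2$, we have $e>0$ on level one and $e(\mu-w_Q\delta,2)=2(t-t_2)<0$. By Proposition \ref{prop-crit}(b), the module is not unitary.
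\end{proof}

\section{Proof of the classification}

We begin with a lemma that handles the smallest weights.

\begin{lemma}\label{lem-small}
Suppose that $k\geq d$, that $e\geq0$ on level one, and that $C(\tau)\geq C(\mu)$ for every $W_\tau\subset S(V)\otimes W_\mu$. Then $\sigma(\mu,k)$ is unitary.
\end{lemma}

\begin{proof}
Here $t\geq1$, so \eqref{eq-e} gives $e(\tau,j)\geq j(j-2)/2\geq0$ for $j\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-exc}}
By Theorem \ref{thm-nonbasic}, it remains to treat (a), (b), (c) and type $G_2$.

\medskip
\noindent\underline{Case (a).} Here $\chi=-\rho_M$, and every $K$-type is bottom layer. The numbers \eqref{eq-five} become
$$k,\qquad2(k-f-2),\qquad3(k-2f-2),\qquad4(k-3f-3),\qquad4k-6f-4 .$$
So the module is unitary for $k\geq3f+3$. In the ranges
$$k<f+2,\qquad f+2<k<2f+2,\qquad 2f+2<k<3f+3,$$
the second, third and fourth generator respectively has $e<0$, while $e>0$ on all lower positive levels. There the module is not unitary.

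If $k=f+2$, Proposition \ref{prop-crit}(a) shows that $(\delta,2)$ does not occur in $\sigma$. By Kostant's theorem on the quadrics defining a highest weight orbit, the quotient of $S(V)$ by the ideal generated by $W_\delta\subset S^2(V)$ is $\bigoplus_jW_{j\varpi}$. Since $e(j\varpi,j)\geq jk$, the module is unitary.

If $k=2f+2$, then $(\varpi,3)$ does not occur in $\sigma$. By Euler's identity, the quartic invariant also acts by zero on level zero. So every $K$-type of $\sigma$ is a sum of the other three generators. These have $\eps>0$, and the module is unitary.

\medskip
\noindent\underline{Case (b).} The minimum of $e$ on level one is $k-(2f+3)$. In types $E_6$ and $E_7$ this follows from \eqref{eq-level1}: we have $k_0=2f+3$, and $(\mu-w_Q\varpi,1)$ is bottom layer as in Theorem \ref{thm-nonbasic}. In type $F_4$, use the usual coordinates for $Sp(3)$, with
$$(u,v)=\tfrac12\textstyle\sum u_iv_i,\qquad\rho_M=(3,2,1),\qquad\varpi=(1,1,1),\qquad\mu=(1,0,0).$$
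The minimum is attained at $\tau=(1,1,0)$ and equals $6-\frac72+t-\frac32=k-5$.

So the module is not unitary for $k<2f+3$. It is not unitary for $2f+3<k<d$ either, since $e(\mu,2)=2(k-d)<0$. Next, $W_\mu$ has the least Casimir eigenvalue among the nontrivial representations of $M$. By \eqref{eq-gen}, its dual does not occur in $S(V)$. So Lemma \ref{lem-small} gives unitarity for $k\geq d=3f+4$.

For $k=2f+3$, types $E_6$ and $E_7$ are covered by \eqref{eq-iso}. For $F_4$, use the embedding $F_4\subset E_6$ with the same $SU(2)$ and with $Sp(3)\subset SU(6)$. Level one of the unitary $E_6$-module $\sigma(0,4)$ is $\wedge^3\bC^6=\wedge^3_0\bC^6\oplus\bC^6$. The operators $b(x)$ of $F_4$ kill $\bC^6$, since $\wedge^3_0\bC^6\otimes\bC^6$ has no $Sp(3)$-invariants. By Lemma \ref{lem-gen} and Proposition \ref{prop-unique}, the unitary $F_4$-module generated by $\bC^6$ has $\sigma(\omega_4,5)$ as a summand.

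\medskip
\noindent\underline{Case (c).} In the same coordinates, $\mu=(m+1,1,0)$ and $t=k-6$.

Let $m\geq1$. Level one contains $\{\mu-\varpi\}=(m,1,0)$, where $e=t-m-5$. So $t\geq m+5$ is necessary. For the converse, apply Lemma \ref{lem-prv}(a) with $w\rho_M=(3,1,-2)$. Then $\chi=(m+4,2,-2)$ and $\|\chi\|^2-\|\mu+\rho_M\|^2=-1$. The values of $\eps$ on \eqref{eq-gen} are
$$t-m-4,\qquad2(t-m-4),\qquad3t-m-4,\qquad4t,\qquad4t-2m-8 .$$
Each is at least $1$ when $t\geq m+5$. So $e\geq0$ on all $K$-types.

Let $m=0$. The minimum of $e$ on level one is $t-4$, attained at $(1,0,0)$. If $t\geq4$ and $j\geq2$, then $e(\tau,j)\geq-C(\mu)+2j+j^2/2\geq0$, because $C(\mu)=6$. So the module is unitary exactly for $t\geq4$.

\medskip
\noindent\underline{Type $G_2$.} Here $t=k-1$ and $C(m)=m(m+2)/6$. For $m\geq1$, the values of $\eps$ on the four generators are
$$t-m-1,\qquad2(t-1-m/3),\qquad3t-m-1,\qquad4t .$$
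So the module is unitary for $k\geq m+2$. For $m\geq3$, the $K$-type $(m-3,1)$ is bottom layer, which gives the converse. For $m=2$, the converse follows from $e(1,1)=t-7/3$.

For $m=0$ and $m=1$, the minimum of $e$ on level one is $k$ and $t-2/3$ respectively. Also $\bC^2$ does not occur in $S(V)$. So Lemma \ref{lem-small} applies for every $k\geq2$. \qed

\subsection{Proof of Theorem \ref{thm-orth}}\label{sec-orth}
Here $t=k-n+1$. Write $\chi=(\chi_0;\chi_1,\chi_2,\dots)$, where $\chi_0=a+1$ if $a\geq1$ and $\chi_0=-1$ if $a=0$. The $SU(2)$-weight $p$ has squared length $p^2/2$. The generators and their values are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\xi$ & $j$ & $\eps(\xi,j)$\\ \hline\hline
$g_1$ & $(1;1,0,\dots)$ & $1$ & $t-\chi_0-2\chi_1$\\ \hline
$g_2$ & $(0;1,1,0,\dots)$ & $2$ & $2(t-\chi_1-\chi_2)$\\ \hline
$g_3$ & $(2;0)$ & $2$ & $2(t-\chi_0)$\\ \hline
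$g_4$ & $(1;1,0,\dots)$ & $3$ & $3t-\chi_0-2\chi_1$\\ \hline
$g_5$ & $(0;2,0,\dots)$ & $4$ & $4(t+1-\chi_1)$\\ \hline
$g_6$ & $(0;0)$ & $4$ & $4t$\\ \hline
\end{tabular}
\end{center}
For $n=4$ there is a second version of $g_2$, of weight $(0;1,-1)$, for which $\chi_2$ changes sign. For $n=3$ the weight of $g_2$ is $(0;1)$, and the formula holds with $\chi_2:=1/2$. The generators $g_3,\dots,g_6$ lie in the ideal generated by the three inner products.

\medskip
\noindent\underline{The case $s\geq1$.} Put $z=s+n/2-r\geq1$. Then $\chi_1=z$. If $r\geq2$ then $\chi_2=z+1$, and if $r=1$ then $|\chi_2|\leq z-1$. The level one weight attached to $g_1$ lowers $\nu_r$ by one, and is bottom layer. So $t\geq\chi_0+2z$ is necessary. This condition makes every $\eps$ nonnegative, except that of $g_2$ when $a=0$ and $r\geq2$. This gives the sixth and eighth rows of the theorem.

Let $a=0$ and $r\geq2$. All $\eps$ are nonnegative for $t\geq2z+1$. The level two weight attached to $g_2$ lowers $\nu_{r-1}$ and $\nu_r$ by one, and is bottom layer. This excludes $t=2z$.

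The value $t=2z-1$ is $k=k_0=2(n+s-r-1)\geq4$, and $Q$ is of type $A_{r+1}$. In the usual coordinates for $\mathfrak{so}(n+4)$,
$$\Lambda=(z-1,\ z-2,\ z+r-1,\dots,z+1,\ z,\ \dots),$$
where the remaining coordinates are decreasing and lie between $0$ and $z-2$. The projection $\Lambda_z$ replaces the first $r+2$ coordinates by their average $z+(r-3)/2$. So $\Lambda_z$ is dominant, and Proposition \ref{prop-end} gives unitarity. This proves the seventh row.

\medskip
\noindent\underline{The case $s=1/2$.} Write $\tau=(a';\nu')$. The $Spin(n)$-part of $C(\tau)-C(\mu)$ is zero if $\nu'$ is a spin or half-spin weight, and is at least $n$ otherwise. The first possibility occurs on level one. Suppose $(\tau,j)$ comes from a constituent of $S^j(V)$ of $SU(2)$-weight $p$. Then $p\leq j$ and $p\equiv j\pmod2$.

Let $a\geq1$. The minimum of $e$ on level one is $t-a-2$. If $t\geq a+2$, then $a'\geq|a-p|$ gives
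$$e(\tau,j)\geq\tfrac12p^2-p(a+1)+ja+\tfrac12j^2=a(j-p)+\tfrac12(p^2+j^2)-p\geq0 .$$
This proves the fifth row.

Let $a=0$. The minimum of $e$ on level one is $t$, and
$$e(\tau,j)\geq\tfrac12p(p+2)+\tfrac12j(j-4)+jt .$$
For $t\geq0$, the right side is negative only if $(t,p,j)=(0,0,2)$, when it equals $-2$. So we need only show that, for $t=0$, the spin constituent of $\wedge^2\bC^n\otimes W_\nu$ on level two does not occur in $\sigma$.

This constituent is $W_\nu$, with multiplicity one. The spin constituent of level one has $e=0$, so it vanishes in $\sigma$. It is spanned by the vectors $\sum_i(u\otimes e_i)\otimes(e_i\cdot\psi)$. Here $u\in\bC^2$, $\{e_i\}$ is an orthonormal basis of $\bC^n$, and the dot is Clifford multiplication. Take $\psi=e_l\cdot\phi$ with $\phi\in W_\nu$, multiply by $u'\otimes e_l$, sum over $l$, and antisymmetrize in $u,u'$. The result is a nonzero multiple of $\sum_{i\neq l}(e_l\wedge e_i)\otimes(e_ie_l\cdot\phi)$. These vectors span the constituent in question, so it also vanishes in $\sigma$. This proves the fourth row.

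\medskip
\noindent\underline{The case $s=0$.} Now $\chi_1=1-n/2$ and $\chi_2=2-n/2$. So $\eps(g_2)=2(k-2)\geq0$.

Let $a=0$. Then $\eps(g_1)=k$ and $\eps(g_3)=2(k-n+2)$, and all $\eps$ are nonnegative for $k\geq n-1$. For $k<n-2$, the $K$-type $g_3$ shows non-unitarity. For $k=n-2$ it vanishes in $\sigma$, so all $K$-types of $\sigma$ are sums of copies of $g_1$ and $g_2$, and $\sigma$ is unitary. This proves the first row.

Let $a\geq1$. Level one consists of $(a\mp1;1,0,\dots)$, with $e=k-a-2$ and $e=k+a$. So $k\geq a+2$ is necessary. Suppose first that $k>a+2$.
\begin{itemize}
\item If $a\geq2$, then $((a-2;0),2)$ is bottom layer with $e=2(k-n-a)$. So $k\geq n+a$ is necessary. It makes every $\eps$ nonnegative, and so is sufficient.
\item If $a=1$, then $e(\mu,2)=2(k-n)$, so $k\geq n$ is necessary. The $Spin(n)$-invariants of $S(V)$ have even degree, so the trivial $M$-type does not occur in $S(V)\otimes W_\mu$. Every other $M$-type there has $C(\tau)\geq3/2=C(\mu)$. So Lemma \ref{lem-small} gives sufficiency.
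\end{itemize}

Finally, let $k=a+2$. Then $((a-1;1,0,\dots),1)$ vanishes in $\sigma$. This forces symmetry in all the factors $\bC^2$, so level $j$ of $\sigma$ is a quotient of $\Sym^{a+j}\bC^2\otimes S^j(\bC^n)$. For its constituents $\tau=(a+j;p,0,\dots)$, where $p\equiv j\pmod 2$,
$$e(\tau,j)=j(2a+2-n)+j^2+p(p+n-2).$$
If $n\leq2a+4$, this is at least $j(j-2)+p(p+n-2)\geq0$, and $\sigma$ is unitary. If $n>2a+4$, the $K$-type $((a+2;0),2)$ of $A(\mu,k)$ has $e=2(2a+4-n)<0$. It does not occur in $V\otimes W_{(a-1;1,0,\dots)}$, whose $SU(2)$-weights are at most $a$. By Proposition \ref{prop-crit}(b), $\sigma$ is not unitary. This proves the second and third rows, and completes the proof of Theorem \ref{thm-orth}. \qed

\end{document}
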